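\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\antidiag}{antidiag}

\title{Recognising the small Ree groups by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matrix group recognition, Ree groups, Bruhat decomposition}

\begin{document}

\begin{abstract}
We give a short proof of B\"a\"arnhielm's theorem on constructive recognition and constructive membership testing for the groups $\Ree(q)={}^2\mathrm{G}_2(q)$, $q=3^{2m+1}$, $m>0$, in dimension $7$. Each step consists of reading the triangular factors of a matrix.

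The complexity bounds improve as well. Recognition takes one diagonalisation and one triangular factorisation, and needs no discrete logarithms. After pre-processing, membership testing is deterministic and returns straight line programs of length $O(\log q)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=3^{2m+1}$ with $m>0$, and suppose that $G=\gen{X}\leqslant\GL(7,q)$ is isomorphic to the small Ree group $\Ree(q)$. We are concerned with two tasks.
\begin{enumerate}
\item \emph{Constructive recognition}: find an isomorphism from $G$ to the standard copy of $\Ree(q)$ which is \emph{effective} in both directions, meaning that images and pre-images can be computed efficiently.
\item \emph{Constructive membership}: test whether a matrix lies in $G$ and, when it does, write it as a straight line program (SLP) in $X$.
\end{enumerate}

B\"a\"arnhielm \cite{B} solved both, given oracles for random elements and for discrete logarithms, and we know of no simpler treatment since. His proof uses constructive recognition of $\PSL(2,q)$ \cite{CLO}, the MeatAxe, the maximal subgroups of $\Ree(q)$, its description by octonions, the module structure of an involution centraliser, and the normaliser in $\Omega(7,q)$ of the derived group of that centraliser.

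The proof below uses none of these, and no lemma of \cite{B}. About $\Ree(q)$ we quote only the classical results collected in Fact~\ref{fact}. The point is that the Bruhat decomposition of an element of $\Ree(q)$ is its ordinary triangular factorisation as a matrix. So the factors can be computed, and they stay inside the group even after an unknown diagonal change of basis.

Several ideas come from earlier work. From \cite{B} we keep the plan of reaching a point stabiliser through an involution centraliser and then eliminating in its Sylow $3$-subgroup. Lemma~\ref{lem:bray} is Bray's method \cite{Bray}. Proposition~\ref{pr:C} adapts the discrete logarithm step of Conder and Leedham-Green \cite{CL} for $\SL(2,q)$. Writing elements as SLPs inside centralisers of random involutions is the theme of \cite{HLORW}. For the Suzuki groups, Bray and B\"a\"arnhielm \cite{BB} observe that diagonalising a torus element fixes the basis up to a diagonal matrix, and they give a deterministic membership test. An analogue of identity \eqref{eq:torus} appears in \cite{BB2}. What we add are two shortcuts: the diagonal matrix can be read from a single triangular factor (Theorem~\ref{thm:conj}), and a single factorised involution leads out of the centraliser (Proposition~\ref{pr:u}).

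Sections~\ref{sec:stab} and~\ref{sec:member} treat membership in the standard copy, and Section~\ref{sec:conj} treats recognition. Together they prove the following.

\begin{thm}\label{thm:main}
Let $q=3^{2m+1}$ with $m>0$. Suppose that a random element of a subgroup of $\GL(7,q)$ costs $O(\xi)$ field operations, and that a discrete logarithm in $\F_q$ costs $O(\chi_D)$. There are Las Vegas algorithms which, for every $G=\gen{X}\leqslant\GL(7,q)$ with $G\cong\Ree(q)$, do the following.
\begin{enumerate}
\item Construct an isomorphism $\Psi:G\to\Ree(q)$, with $\Psi$ and $\Psi^{-1}$ effective, in expected time $O(\xi+\log q)$.
\item Solve the constructive membership problem for $G$. A pre-processing step, run once for $X$, takes expected time $O((\xi+\log q+\chi_D)\log\log q)$. Each query then takes deterministic time $O(\log^3q)$, and the SLP returned has length $O(\log q)$.
\end{enumerate}
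\end{thm}

This implies \cite[Theorem 1.1]{B}, in which the four bounds are, in the same order, $O(\xi\log\log q+\log^2q+\chi_D)$, $O((\xi\log\log q+\log^3q+\chi_D)(\log\log q)^2)$, $O(\xi+\log^3q)$ and $O((\log q\log\log q)^2)$. We have not implemented the algorithms.

\section{Preliminaries}

\subsection{Complexity}
We use the model of \cite{B}, so time means the number of field operations. Linear algebra in dimension $7$ costs $O(1)$, and a power with exponent $O(q)$ costs $O(\log q)$. The roots in $\F_q$ of a polynomial of bounded degree are found in expected time $O(\log q)$ \cite[Chapter 14]{GG}.

A primitive element $\omega\in\F_q$ is fixed. Given $\lambda,\mu\in\F_q^\times$, the discrete logarithm oracle finds $0\leqslant k<q-1$ with $\lambda^k=\mu$, or reports that there is none. Taking $\mu=\omega$ tests whether $\lambda$ is primitive.

Since $q\equiv3\pmod 4$, the element $-1$ is a non-square. For $a\in\F_q^\times$ the square of $a^{(q+1)/4}$ is $a$ if $a$ is a square, and $-a$ otherwise.

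\subsection{Random elements and straight line programs}
The random element oracle returns independent uniform elements of $\gen{X}$, each with an SLP in $X$. As in \cite{B}, this SLP has length $O(N)$, where $N$ is the number of calls made so far in the run. We say that a group element is \emph{known} once we hold an SLP for it in $X$.

\subsection{Triangular factorisation}
We write $x^y=y^{-1}xy$. A \emph{factorisation} of $x\in\GL(7,q)$ is an expression
\[
x=y\,n\,y',\qquad y,y'\ \text{upper unitriangular},\quad n\ \text{antidiagonal}.
\]
Up to reversing the order of the rows, this is the usual LDU decomposition. It exists exactly when the seven lower left corner minors of $x$ are non-zero. It is then unique, and Gaussian elimination finds it in time $O(1)$. If $d$ is diagonal, the factors of $x^d$ are $y^d$, $n^d$ and $(y')^d$.

\section{The small Ree groups}

Put $t=3^m$. Our standard copy $R=\Ree(q)$ is that of \cite{KLM}, in the notation of \cite{B}. It is generated by the following matrices, where $x\in\F_q$ and $\mu\in\F_q^\times$:
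\[
\alpha(x)=\begin{bmatrix}
1&x^t&0&0&-x^{3t+1}&-x^{3t+2}&x^{4t+2}\\
0&1&x&x^{t+1}&-x^{2t+1}&0&-x^{3t+2}\\
0&0&1&x^t&-x^{2t}&0&x^{3t+1}\\
0&0&0&1&x^t&0&0\\
0&0&0&0&1&-x&x^{t+1}\\
0&0&0&0&0&1&-x^t\\
0&0&0&0&0&0&1
\end{bmatrix},
\]
\[
\beta(x)=\left[\begin{smallmatrix}
1&0&-x^t&0&-x&0&-x^{t+1}\\
0&1&0&x^t&0&-x^{2t}&0\\
0&0&1&0&0&0&x\\
0&0&0&1&0&x^t&0\\
0&0&0&0&1&0&x^t\\
0&0&0&0&0&1&0\\
0&0&0&0&0&0&1
\end{smallmatrix}\right],\qquad
\gamma(x)=\left[\begin{smallmatrix}
1&0&0&-x^t&0&-x&-x^{2t}\\
0&1&0&0&-x^t&0&x\\
0&0&1&0&0&x^t&0\\
0&0&0&1&0&0&-x^t\\
0&0&0&0&1&0&0\\
0&0&0&0&0&1&0\\
0&0&0&0&0&0&1
\end{smallmatrix}\right],
\]
\[
h(\mu)=\diag(\mu^t,\mu^{1-t},\mu^{2t-1},1,\mu^{1-2t},\mu^{t-1},\mu^{-t}),\qquad
\Upsilon=\antidiag(-1,\dots,-1).
\]
Let $S(a,b,c)=\alpha(a)\beta(b)\gamma(c)$, and set
\[
U=\{S(a,b,c): a,b,c\in\F_q\},\qquad H=\{h(\mu):\mu\in\F_q^\times\}.
\]
The elements of $H\Upsilon$ are involutions, and they invert $H$.

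\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item $U$ is a group of order $q^3$ normalised by $H$, and $R$ is the disjoint union of $UH$ and $UH\Upsilon U$ \textup{(\cite{KLM,Ree}; see also \cite[Chapter 13]{Carter})}.
\item All involutions of $R$ are conjugate \textup{\cite{Ree,Ward}}.
\item In characteristic $3$, the non-trivial irreducible representations of $R$ of degree at most $7$ are the Galois twists of the natural one \textup{\cite[\S12]{St}}.
\end{enumerate}
\end{fact}

By (1), every element of $R$ either lies in the point stabiliser $UH$ or has a factorisation with factors in $U$, $H\Upsilon$ and $U$. In particular $\abs{R}=q^3(q^3+1)(q-1)$.

A faithful $7$-dimensional module for $R$ has a non-trivial composition factor, since $R$ is not a $3$-group. By (3) it is a twist of the natural module. Field automorphisms permute the generators above, so \emph{every subgroup of $\GL(7,q)$ isomorphic to $R$ is conjugate to $R$}.

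We need only a few matrix entries. Multiplying out shows that $y=S(a,b,c)$ has
\begin{align}
(y_{12},y_{13},y_{14})&=(a^t,\,-b^t,\,(ab)^t-c^t),\label{eq:row}\\
(y_{12},y_{23},\dots,y_{67})&=(a^t,\,a,\,a^t,\,a^t,\,-a,\,-a^t).\label{eq:super}
\end{align}
Thus $y\in U$ is determined by $y_{12},y_{13},y_{14}$. Conjugation by $h(\mu)$ multiplies these entries by $\mu^{1-2t},\mu^{t-1},\mu^{-t}$, and it multiplies $a=y_{23}$ by $\mu^{3t-2}$.

Modulo $q-1$ we have $3t^2\equiv1$, and hence
\[
(3t-2)(3t+2)\equiv-1,\quad (3t-1)(3t+1)\equiv2,\quad 1-2t\equiv t(3t-2),\quad 1-t\equiv t(3t-1).
\]
It follows that
\begin{equation}\label{eq:gcd}
\begin{gathered}
t,\ 2t-1,\ 3t-2\ \text{are prime to}\ q-1,\\
\gcd(t-1,q-1)=\gcd(3t-1,q-1)=2.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:torus}
Let $\lambda\in\F_q^\times$ with $\lambda\neq\pm1$.
\begin{enumerate}
\item The eigenvalues of $h(\lambda)$ are distinct, and its centraliser in $R$ is $H$. Its conjugacy class in $R$ meets $H$ in $\{h(\lambda),h(\lambda^{-1})\}$.
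\item If $\lambda$ is a non-square, then every $x\in R$ with the same characteristic polynomial as $h(\lambda)$ is conjugate to $h(\lambda)$ in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Up to sign, the differences of the seven exponents in $h(\lambda)$ are
\[
1,\quad t,\quad 2t,\quad t-1,\quad 2(t-1),\quad 2t-1,\quad 2(2t-1),\quad 3t-1,\quad 3t-2.
\]
By \eqref{eq:gcd}, and since $4\nmid q-1$, each has greatest common divisor at most $2$ with $q-1$. So the eigenvalues are distinct, and any element conjugating $h(\lambda)$ into $H$ is monomial. A monomial element of $UH$ lies in $H$. A monomial element of $UH\Upsilon U$ has non-zero corner minors, so it is antidiagonal, and it lies in $H\Upsilon$ by uniqueness of factorisation. This gives (1).

(2) The order of $x$ divides $q-1$ and exceeds $2$, so some power of $x$ has odd prime order $p\mid q-1$. As $q^3(q^3+1)\equiv2\pmod p$, the group $H$ contains a Sylow $p$-subgroup of $R$. After conjugating $x$, that power lies in $H$, and then $x=h(\mu)$ for some $\mu$ by (1).

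Not all eigenvalues of $x$ are squares, so $\mu$ is a non-square. The eigenvalues that are squares are therefore $1$ and $\mu^{\pm(t-1)}$, whence $\mu^{t-1}=\lambda^{\pm(t-1)}$. By \eqref{eq:gcd}, $\mu^2=\lambda^{\pm2}$. Since $\mu$, $\lambda$ and $-1$ are all non-squares, $\mu=\lambda^{\pm1}$.
\end{proof}

Let $j=h(-1)=\diag(-1,1,-1,1,-1,1,-1)$, let $C$ be its centraliser in $R$, and let $W=C\cap U$. Each $\beta(b)$ commutes with $j$, while every $y\in W$ has $y_{12}=y_{14}=0$. So $W=\{\beta(b):b\in\F_q\}$ by \eqref{eq:row}. Comparing $(1,5)$ entries in $W$ gives
\[
\beta(b)^{-1}=\beta(-b),\qquad \beta(b)^{h(\nu)}=\beta(\nu^{1-3t}b).
\]
In particular,
\begin{equation}\label{eq:move}
\beta(b)^{h(\nu)}=\beta(b')\qquad\text{if } b'/b=\sigma^2\neq0\text{ and }\nu=\sigma^{-(3t+1)}.
\end{equation}
Since $j$ commutes with $H$ and $\Upsilon$, uniqueness of factorisation yields
\begin{equation}\label{eq:C}
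C=WH\sqcup WH\Upsilon W.
\end{equation}
Hence $\abs{C}=q(q^2-1)$, and $R$ has $\abs{R}/\abs{C}=q^2(q^2-q+1)$ involutions.

\section{Finding elements of a stabiliser}\label{sec:stab}

In this section and the next we assume that $\gen{X}=R$, and that $h_0=h(\lambda)$ is known for some primitive $\lambda$. Section~\ref{sec:conj} shows how to arrange this. Any given element of $H$, such as $j$, then becomes known with one discrete logarithm. Our aim is to make elements of $U$ known.

\begin{lem}\label{lem:bray}
A uniformly random element of $C$ can be made known in expected time $O(\xi+\log q)$.
\end{lem}

\begin{proof}
Let $r=(q-1)/2$, which is odd. Draw $g\in R$ until $x=jj^g$ satisfies $x^r=1$, and return $c=gx^{(r-1)/2}$. As $j$ inverts $x$, we have $j^c=(jx)^{x^{(r-1)/2}}=jx^r=j$. Multiplying $g$ on the left by an element of $C$ leaves $x$ unchanged and multiplies $c$ by the same element. So $c$ is uniform in $C$.

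By Lemma~\ref{lem:torus}, the $h(\mu)$ with $\mu\neq1$ a square lie in $(q-3)/4$ classes, each of size $\abs{R}/(q-1)$. Each such $h(\mu)$ is a product of two involutions of $H\Upsilon$ in $q-1$ ways. So at least $(q-3)\abs{R}/4$ ordered pairs of involutions have a product of order dividing $r$. All involutions are conjugate, so a draw succeeds with probability at least
\[
\frac{(q-3)\abs{C}^2}{4\abs{R}}=\frac{q-3}{4q}\cdot\frac{q^2-1}{q^2-q+1}>\frac29.\qedhere
\]
\end{proof}

\begin{pr}\label{pr:C}
After a Las Vegas computation of expected time $O(\xi+\log q+\chi_D)$, any given element of $C$ can be made known in time $O(\log q+\chi_D)$.
\end{pr}

\begin{proof}
Take $c_1,c_2\in C$ from Lemma~\ref{lem:bray}. Start again unless they factorise as
\[
c_i=w_i\,h(\mu_i)\Upsilon\,\beta(b_i),\qquad w_i\in W,
\]
with $b_1b_2$ a non-zero square. Use \eqref{eq:move} to find $\nu$ with $\beta(b_1)h(\nu)=h(\nu)\beta(b_2)$. In $c_1h(\nu)c_2^{-1}$ the factors $\beta(b_i)$ now cancel, and then so do the two copies of $\Upsilon$:
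\[
c_1h(\nu)c_2^{-1}=w_1\,h(\kappa)\,w_2^{-1},\qquad \kappa=\mu_1/(\nu\mu_2).
\]
Thus $w=c_1h(\nu)c_2^{-1}h(\kappa)^{-1}$ lies in $W$, and two discrete logarithms make it known. Start again if $w=1$. With the other factors fixed, this happens for exactly one value of $w_1$. By \eqref{eq:C}, an attempt therefore succeeds with probability
\[
\Bigl(\frac{q-1}{q+1}\Bigr)^2\cdot\frac12\cdot\frac{q-1}{q}>\frac13.
\]

Since $-1$ is a non-square, \eqref{eq:move} expresses any non-trivial element of $W$ as an $H$-conjugate of $w$ or $w^{-1}$. So any element of $W$ can be made known with one discrete logarithm. This makes $\Upsilon=h(\mu_1)^{-1}w_1^{-1}c_1\beta(b_1)^{-1}$ known, and \eqref{eq:C} then handles any element of $C$.
\end{proof}

\begin{pr}\label{pr:u}
An element $u\in U$ with $u_{12}\neq0$ can be made known in expected time $O(\xi+\log q+\chi_D)$.
\end{pr}

\begin{proof}
The elements $y^{-1}ny$ with $n\in H\Upsilon$, $y\in U$ and $y_{12}\neq0$ are $q^2(q-1)^2$ distinct involutions. This is more than half of all the involutions of $R$. Draw $g\in R$ until the factorisation of $j^g$ shows that $j^g=n^y$ is one of them.

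Since $j$ commutes with $n$, the element $j^y$ commutes with $j^g$. Hence $k=j^{yg^{-1}}$ lies in $C$, and Proposition~\ref{pr:C} makes it known. Then
\[
u=j\,k^g=j\,j^y=(y^{-1})^j\,y
\]
is known and lies in $U$, and $u_{12}=2y_{12}\neq0$.
\end{proof}

\section{Constructive membership testing}\label{sec:member}

\subsection{Pre-processing}\label{sec:pre}
Use Propositions~\ref{pr:C} and~\ref{pr:u} to make the elements
\[
j,\qquad\Upsilon,\qquad u_2=u,\qquad u_3=\beta(1),\qquad u_4=u^3
\]
known. This takes expected time $O(\xi+\log q+\chi_D)$. Neither oracle is called again.

\begin{lem}\label{lem:sift}
In deterministic time $O(\log^3q)$ one can decide whether an upper unitriangular matrix $y$ lies in $U$ and, if so, write it as an SLP of length $O(\log q)$ in $h_0,u_2,u_3,u_4$.
\end{lem}

\begin{proof}
Let $T_i$ be the group of upper unitriangular matrices $x$ with $x_{1k}=0$ for $1<k<i$. For $i=2,3,4$, the map $x\mapsto x_{1i}$ is a homomorphism $T_i\to(\F_q,+)$ with kernel $T_{i+1}$. The element $u_i$ lies in $T_i$ and has non-zero image. For $i=4$ this holds because $u^3-1=(u-1)^3$ has first row beginning $(0,0,0,u_{12}u_{23}u_{34})$, and $u_{12}u_{23}u_{34}\neq0$ by \eqref{eq:super}.

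Conjugation by $h_0$ multiplies these three images by $\lambda^{1-2t}$, $\lambda^{t-1}$ and $\lambda^{-t}$ respectively. By \eqref{eq:gcd}, each multiplier has order at least $(q-1)/2$, so it lies in no proper subfield. Hence, for each $i$, the images of the conjugates of $u_i$ by $1,h_0,\dots,h_0^{2m}$ form a basis of $\F_q$ over $\F_3$.

For $i=2,3,4$ in turn, multiply $y$ by a product of these conjugates, with exponents in $\{0,1,2\}$, that moves it into $T_{i+1}$. The exponents solve a linear system of size $2m+1$. By \eqref{eq:row} we have $U\cap T_5=1$, so the input lies in $U$ exactly when the final matrix is $1$. In that case the input is the inverse of the product of the multipliers. Each conjugate is obtained from the previous one by $O(1)$ group operations, so the SLP has length $O(m)$.
\end{proof}

\subsection{Main algorithm}
It remains to deal with the middle factor without discrete logarithms. The matrix $\beta(1)^\Upsilon\in R$ is not upper triangular, so we can compute its factorisation $z\,h(\mu_0)\Upsilon\,z'$, with $z,z'\in U$. Conjugating by $h(\nu)$ and rearranging gives, for every $\nu\in\F_q^\times$,
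\begin{equation}\label{eq:torus}
h(\mu_0\nu^{-2})\,\Upsilon=(z^{-1})^{h(\nu)}\cdot\Upsilon\cdot\beta(1)^{h(1/\nu)}\cdot\Upsilon\cdot(z'^{\,-1})^{h(\nu)}.
\end{equation}
The three factors on the right other than $\Upsilon$ lie in $U$.

Given $g\in\GL(7,q)$, proceed as follows.
\begin{enumerate}
\item If $g$ is upper triangular, replace it by $g\Upsilon$, and multiply the final SLP by $\Upsilon$.
\item Factorise $g=yny'$, and reject if this is impossible. Let $\mu$ be the $3t$-th power of the $(1,1)$ entry of $n\Upsilon$, and reject unless $n=h(\mu)\Upsilon$.
\item Apply Lemma~\ref{lem:sift} to $y$ and $y'$, and reject unless both lie in $U$.
\item Put $\nu=(\mu_0/\mu)^{(q+1)/4}$, so that $\mu_0\nu^{-2}=\pm\mu$. The left side of \eqref{eq:torus} is then $n$ or $jn$. Apply Lemma~\ref{lem:sift} to the three factors from $U$ on the right, and assemble an SLP for $g=yny'$.
\end{enumerate}

\subsection{Correctness and complexity}
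\begin{thm}\label{thm:member}
The main algorithm decides whether $g\in R$ in deterministic time $O(\log^3q)$. If $g\in R$, it returns an SLP for $g$ of length $O(\log q)$ in $h_0,j,\Upsilon,u_2,u_3,u_4$.
\end{thm}

\begin{proof}
Step (1) does not affect membership, and after it an element of $R$ lies in $UH\Upsilon U$. By uniqueness of factorisation, steps (2) and (3) accept exactly this set. Step (4) is correct by \eqref{eq:torus}. The work consists of five calls to Lemma~\ref{lem:sift} and $O(\log q)$ further operations.
\end{proof}

\section{Conjugates of the standard copy}\label{sec:conj}

\begin{thm}\label{thm:conj}
Let $G=\gen{X}\leqslant\GL(7,q)$ be isomorphic to $R$. A Las Vegas algorithm finds $f\in\GL(7,q)$ with $G^f=R$, and a known $x\in G$ with $x^f=h(\lambda)$ for some $\lambda$, in expected time $O(\xi+\log q)$. In expected time $O((\xi+\log q+\chi_D)\log\log q)$ one can also ensure that $\lambda$ is primitive.
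\end{thm}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Draw $x\in G$ until it has the characteristic polynomial of $h(\lambda)$ for some non-square $\lambda\neq-1$. The only candidates for $\lambda$ are the $3t$-th powers of the eigenvalues of $x$. From the eigenvectors, form $f_1$ with $x^{f_1}=h(\lambda)$.
\item Draw $g\in G$ until $g^{f_1}$ has a factorisation $yny'$ with $y'_{12}\neq0$.
\item Find a diagonal matrix $d$ such that $(y')^d$ has superdiagonal $(1,1,1,1,-1,-1)$. Return $f=f_1d$ and $x$.
\end{enumerate}

We know that $G^{f_0}=R$ for some $f_0$. By Lemma~\ref{lem:torus}(2), we may choose $f_0$ so that $x^{f_0}=h(\lambda)$. Then $e=f_0^{-1}f_1$ centralises $h(\lambda)$, so it is diagonal, and $G^{f_1}=R^e$.

Factorisation commutes with conjugation by $e$, so $y'=S(a,b,c)^e$ with $a\neq0$. By \eqref{eq:super}, the superdiagonal of $y'$ has no zero entry. Conjugation by $\diag(d_1,\dots,d_7)$ multiplies the $(i,i+1)$ entry by $d_{i+1}/d_i$. So the matrix $d$ in step (3) exists, is unique up to a scalar, and is found in time $O(1)$.

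By \eqref{eq:gcd} there is $\mu$ with $\mu^{3t-2}a=1$. By \eqref{eq:super}, $S(a,b,c)^{h(\mu)}$ also has superdiagonal $(1,1,1,1,-1,-1)$. Uniqueness now shows that $ed$ is a scalar multiple of $h(\mu)$. Therefore
\[
G^f=R^{ed}=R\qquad\text{and}\qquad x^f=h(\lambda).
\]

By Lemma~\ref{lem:torus}, a draw in step (1) succeeds with probability $(q-3)/(4(q-1))>1/5$. By Fact~\ref{fact}(1), a draw in step (2) succeeds with probability $(q^3-q^2)/(q^3+1)>1/2$. Each draw has expected cost $O(\xi+\log q)$.

For the last claim, also test in step (1) that $\lambda$ is primitive. A draw then succeeds with probability $\phi(q-1)/(2(q-1))$, where $\phi$ is Euler's function. The reciprocal of this probability is $O(\log\log q)$ \cite[Theorem 328]{HW}.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), let $\Psi$ be conjugation by the matrix $f$ of Theorem~\ref{thm:conj}. Both $\Psi$ and $\Psi^{-1}$ are evaluated in time $O(1)$.

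For (2), run Theorem~\ref{thm:conj} with $\lambda$ primitive, and then carry out Section~\ref{sec:pre} with the generating set $X^f$ of $R$. Together these take expected time $O((\xi+\log q+\chi_D)\log\log q)$. Answer a query $g$ by applying Theorem~\ref{thm:member} to $g^f$. An SLP for $g^f$ in $X^f$ is an SLP for $g$ in $X$.

Each of $h_0,j,\Upsilon,u_2,u_3,u_4$ is built from $O(1)$ oracle outputs by $O(1)$ products, inverses and powers with exponent less than $q$. So the SLP returned has length $O(N+\log q)$, where $N$ is the number of random elements drawn in the pre-processing. The mean of $N$ is $O(\log\log q)$, so the expected length is $O(\log q)$. To make this a worst-case bound, begin a fresh run of the pre-processing whenever $N$ exceeds twice the bound on its mean. By Markov's inequality, this at most doubles the expected time.
\end{proof}

\end{document}
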